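\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\inti}{int}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spf}{sf}
\newcommand{\swf}{\underline{\mathrm{swf}}}
\newcommand{\SWF}{\underline{\mathrm{SWF}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fs}{\mathfrak{s}}

\title{Unfolded Seiberg--Witten Floer spectra without generic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

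\begin{abstract}
Khandhawit, Lin and Sasahira associated two unfolded Seiberg--Witten Floer
spectra to every closed spin$^c$ $3$-manifold. We give a short proof of their
existence and invariance. In place of a generic perturbation, we add to the
Chern--Simons--Dirac functional an explicit proper function of the harmonic part
of the connection, and we cut at regular values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Seiberg--Witten equations \cite{Witten} give rise to the monopole Floer
homology of Kronheimer and Mrowka \cite{KM}. Cohen, Jones and Segal \cite{CJS}
asked when Floer homology groups come from a stable homotopy type. For rational
homology spheres, Manolescu \cite{Man} obtained such a homotopy type as the
Conley index of a finite dimensional approximation, in the spirit of Furuta
\cite{Furuta}, to the Seiberg--Witten flow.

When $b_1>0$, the space of trajectories in Coulomb gauge is no longer compact.
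Kronheimer and Manolescu \cite{KMa} treated nontorsion spin$^c$ structures with
$b_1=1$. Building on \cite{KMa} and on Khandhawit's thesis \cite{Kh},
Khandhawit, Lin and Sasahira \cite{KLS} constructed unfolded spectra for all
$3$-manifolds, and they used them in \cite{KLS2} to prove a gluing theorem. A
different, folded invariant was defined by Sasahira and Stoffregen \cite{SS}
under additional hypotheses. The purpose of this paper is to give a simpler proof
of the two main theorems of \cite{KLS}.

\begin{thm}\label{main1}
Let $(Y,\fs)$ be a closed, oriented spin$^c$ $3$-manifold, possibly disconnected.
Choose a metric $g$ and a spin$^c$ connection $A_0$ whose determinant connection
has harmonic curvature. There are a direct system $\swf^A(Y,\fs,A_0,g;S^1)$ and
an inverse system $\swf^R(Y,\fs,A_0,g;S^1)$ in the $S^1$-equivariant stable
category, each of which has the following properties.
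\begin{enumerate}[(i)]
\item It is well defined up to canonical isomorphism.
\item Changing $g$ or $A_0$ changes it by $\Sigma^{m\C}$ for some $m\in\Z$.
\item If $c_1(\fs)$ is nontorsion and
$\ell=\gcd\{(\alpha\cup c_1(\fs))[Y]\mid\alpha\in H^1(Y;\Z)\}$, it is isomorphic
to its suspension by $\frac{\ell}{2}\C$.
\item If $c_1(\fs)$ is torsion, it has a normalization $\SWF^A(Y,\fs;S^1)$,
respectively $\SWF^R(Y,\fs;S^1)$, which is independent of $g$ and $A_0$ up to
canonical isomorphism.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
For a spin structure $\fs$, the construction gives $Pin(2)$-equivariant
invariants $\SWF^A(Y,\fs;Pin(2))$ and $\SWF^R(Y,\fs;Pin(2))$.
\end{thm}

Our definition differs from the original one, so we also prove that the objects
are the same.

\begin{thm}\label{main3}
For every choice of the auxiliary data in \cite{KLS}, the systems defined there
are canonically isomorphic to those defined here. In particular, they do not
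depend on these data.
\end{thm}

We now explain the idea. Let $\cL$ be the balanced Chern--Simons--Dirac
functional on the Coulomb slice, and let $h$ be the harmonic part of the
connection. The relevant trajectories lie in a strip which is unbounded in the
direction of $h$. One wants to exhaust the strip by bounded sets which the flow
enters (type A) or leaves (type R). The reducible critical points form a copy of
$H^1(Y;\R)$, so the flow has to be modified first. In \cite{KLS} this is done by
a generic perturbation which makes the critical points discrete. Such
perturbations are not known to form a connected set. The proof of invariance
therefore goes through several families of mixed functionals, a uniform
compactness theorem for them, and a comparison of the resulting continuation
maps.

We replace all of this by three observations.
\begin{enumerate}
\item A bounded force in the direction of $h$ does not disturb the maximum
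principle, so one a priori bound holds for all such forces. We can thus use the
flow of $\cL\pm W(h)$ for a proper function $W$ of bounded slope, and cut at its
regular values.
\item If $W$ is a smoothed $\ell^1$-norm, the critical values lie in a closed
periodic null set. A single arithmetic progression of levels is then regular for
all nearby metrics at once, and ordinary continuation applies.
\item Cuts that are far apart are respected by a common force, obtained with bump
functions. Hence all possible cuts form one directed system, and there is nothing
left to choose.
\end{enumerate}

Cutting at a periodic set of levels of a functional which is not gauge invariant
is an idea of \cite{KMa}, where the levels come from a generic perturbation.
Strips of balls are used in \cite{KMa,Kh,KLS}. Interpolating between vector
fields by functions of $h$ is taken from \cite{KLS}; observation (1) is what
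makes it elementary here. The limit over all confining terms resembles the limit
over Hamiltonians in symplectic homology \cite{Vit}. Sections \ref{sec:approx}
and \ref{sec:prelim} are a version of the approximation schemes of \cite{Man}
and \cite{GIP}. No result of \cite{KLS} is used. The compactness theorem for
perturbed equations in \cite{KM} is needed only for Theorem \ref{main3}.

Section \ref{sec:setup} proves the a priori bound, and Section \ref{sec:approx}
treats approximation. Section \ref{sec:prelim} recalls the stable categories and
the Conley index. The spectra are defined in Section \ref{sec:constr}, and the
three theorems are proved in Section \ref{sec:inv}.

\section{The Chern--Simons--Dirac functional and forced trajectories}
\label{sec:setup}

We follow the conventions of \cite{KM} and fix an integer $k\ge5$. Let
$\mathbb S$ be the spinor bundle and $\rho$ the Clifford multiplication. To keep
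$\mathbb S$ fixed as $g$ varies, we identify $(TY,g)$ with $TY$ in a reference
metric by the positive self-adjoint isometry. A spin$^c$ connection $A_0$ is
determined by the connection $A_0^t$ on $\det\mathbb S$. The pairs $p=(g,A_0^t)$
form a convex set $\cM$; we do not need the curvature to be harmonic. A
\emph{family} is the convex hull of finitely many points of $\cM$.

The group $G=S^1$ acts on spinors by scalars. If $\fs$ is spin, we may instead
take $G=Pin(2)$, with $j(a,\phi)=(-a,j\phi)$. In that case $\cM$ is the set of
metrics, each with its spin connection, and a suspension by $r\C$ is to be read
as a suspension by $\frac r2\mathbb H$. The two cases are treated together.

For $p\in\cM$, the Coulomb slice is
\[
V=\{(a,\phi)\in L^2_k(iT^*Y\oplus\mathbb S)\mid d^*a=0\}.
\]
Passing to forms modulo exact forms identifies all these slices with one Hilbert
space, on which everything below depends continuously on $p$. Identify
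$H=H^1(Y;i\R)$ with the harmonic forms, and let $h\colon V\to H$ be the
orthogonal projection. The balanced functional
\[
\cL(a,\phi)=-\frac12\int_Ya\wedge da+\frac12\int_Y\langle\phi,D_{A_0+a}\phi\rangle
\]
is invariant under all gauge transformations. Its $L^2$ gradient on the space of
all configurations is $(*da+q,\,D_{A_0+a}\phi)$, where
$q=\rho^{-1}(\phi\phi^*)_0$. Let $\xi$ be the function, of mean zero on each
component, for which $d\xi$ is the exact part of $q$.

Fix $\eta\in(0,1]$. The reader may take $\eta=1$ except in Section
\ref{sec:compare}.

\begin{defi}
A \emph{forcing term} is a smooth $G$-invariant $1$-form $\zeta$ on $H$ with
$|\zeta|\le\eta$ everywhere. Here we use the $L^2$ metric of $p$, which also lets
us regard each value of $\zeta$ as a harmonic form. A \emph{trajectory} is a path
$x=(a,\phi)$, continuous in $L^2_k$ and $C^1$ in $L^2_{k-1}$, which solves
\begin{equation}\label{flow}
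-\dot x=Lx+c(x),
\end{equation}
where
\[
L=(*d,D_{A_0}),\qquad c(x)=\bigl(q-d\xi+\zeta(h(x)),\ \rho(a)\phi+\xi\phi\bigr).
\]
It is \emph{complete} if it is defined on $\R$.
\end{defi}

For $\zeta=0$ this is the Seiberg--Witten flow in Coulomb gauge. The map
$c\colon V\to V$ is smooth and bounded on bounded sets. If $\zeta=dW$, then $L+c$
differs from the gradient of $\cL+W(h)$ by $(-d\xi,\xi\phi)$, which is tangent to
the gauge orbit. Therefore
\begin{equation}\label{lyap}
\frac{d}{dt}\bigl(\cL+W(h)\bigr)=-\bigl\|\grad\bigl(\cL+W(h)\bigr)\bigr\|_{L^2}^2
\end{equation}
along trajectories, and this gradient vanishes exactly at the zeros of $L+c$.

We use the Sobolev norms $\|x\|_r^2=\|x\|_{L^2}^2+\||L|^rx\|_{L^2}^2$, $r\ge0$,
which are uniformly equivalent to the usual ones over a family. The group
$\Lambda\cong H^1(Y;\Z)$ of based harmonic gauge transformations acts on $V$. It
preserves $\cL$, translates $h$ by a lattice, and takes trajectories forced by
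$\zeta$ to trajectories forced by a translate of $\zeta$. A \emph{strip} is a set
\[
Str(R)=\Lambda\cdot\{x\in V\mid\|x\|_k\le R\}.
\]
Over a family $U$ we regard it as a closed subset of $U\times V$. Its interior
contains $Str(R')$ for $R'<R$, its part over a compact subset of $H$ is bounded,
and $\cL$ is bounded on it.

\begin{lem}\label{smooth}
Suppose that $\dot x+Lx=y$ on $[t-1,t+1]$, with $x$ and $y$ continuous in
$L^2_r$. Then
\[
\|x(t)\|_{r+4/5}\le C\sup_{[t-1,t+1]}\bigl(\|x\|_r+\|y\|_r\bigr)
\]
for a universal constant $C$. The same holds for the $1$-form components alone.
\end{lem}

\begin{proof}
On the positive spectral subspace of $L$ we have
\[
x(t)=e^{-L}x(t-1)+\int_0^1e^{-\tau L}y(t-\tau)\,d\tau .
\]
Now use $\lambda^{4/5}e^{-\tau\lambda}\le\tau^{-4/5}$ for $\lambda>0$, and the
integrability of $\tau^{-4/5}$. On the negative subspace, integrate back from
$t+1$. On $\ker L$ there is nothing to prove.
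\end{proof}

The next proposition adapts the classical maximum principle argument of
\cite{KM94}.

\begin{pro}\label{apriori}
For each family $U$ there is a constant $R_0=R_0(U)$ with the following property.
For every $p\in U$ and every forcing term, a complete trajectory which lies in
some strip lies in $Str(R_0)$.
\end{pro}

\begin{proof}
All constants below depend only on $U$. We first bound $\phi$. Since $c$ is also
smooth on $L^2_{k-1}$, the path $x$ is $C^2$ in $L^2_{k-2}$, and $\phi$ is $C^2$
on $\R\times Y$. Put $\nabla_t=\partial_t+\xi$ and $D=D_{A_0+a}$. Equation
\eqref{flow} gives
\[
(\nabla_t+D)\phi=0,\qquad[\nabla_t,D]=\rho(\dot a-d\xi)=-\rho(*da+q+\zeta).
\]
Apply $-\nabla_t+D$ to the first equation. The Weitzenb\"ock formula for $D^2$
contains the term $\rho(da)=-\rho(*da)$, which cancels, and we are left with
\[
-\nabla_t^2\phi+\nabla^*\nabla\phi+\tfrac12|\phi|^2\phi+\mathcal R\phi=0,\qquad
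\mathcal R=\tfrac14\mathrm{scal}+\tfrac12\rho(F_{A_0^t})+\rho(\zeta).
\]
Here $|\mathcal R|\le C$ pointwise. Hence $v=|\phi|^2$ satisfies
$(-\partial_t^2+d^*d)v\le2Cv-v^2$. As $x$ lies in a strip, $v$ is bounded, so
$v-\delta t^2$ attains its maximum for each $\delta>0$. At that point
$v^2\le2Cv+2\delta$. Letting $\delta\to0$ gives $|\phi|^2\le2C$ everywhere.

Next write $a=h+\beta$ with $\beta$ coexact. Both $\dot h$ and
$\dot\beta+*d\beta$ are now uniformly bounded in $L^2$. The path $\beta$ is
bounded because $x$ lies in a strip, and $*d$ has a uniform spectral gap on
coexact forms. The variation of constants formula, with the positive part
integrated from $-\infty$ and the negative part from $+\infty$, therefore bounds
$\|\beta\|_{L^2}$ uniformly.

Fix a time $t_0$, and use $\Lambda$ to move $h(x(t_0))$ into a fixed fundamental
domain. This only translates $\zeta$. Call a quantity \emph{controlled} if it is
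bounded on each interval $[t_0-T,t_0+T]$ in terms of $T$ and $U$. So far $x$ is
controlled in $L^2$ and $\phi$ in $L^\infty$. Thus $c(x)$ is controlled in $L^2$,
and Lemma \ref{smooth} controls $x$ in $L^2_{4/5}$. Recall that
$L^2_r\cap L^\infty$ is a Banach algebra for all $r\ge0$. It follows that $q$ is
controlled in $L^2_{4/5}$. Hence $\xi$ and, by Lemma \ref{smooth}, $a$ are
controlled in $L^2_{8/5}\subset L^\infty$. From now on, control of $x$ in $L^2_r$
gives control of $c(x)$ in $L^2_r$, and so of $x$ in $L^2_{r+4/5}$. Finitely many
steps bound $\|x(t_0)\|_k$.
\end{proof}

\section{Approximated trajectories}\label{sec:approx}

\begin{lem}\label{converge}
Let $p_n\to p$ in a family. Let $c_n\colon V\to V$ be continuous maps, uniformly
bounded on each bounded set, such that $c_n(y_n)\to c(y)$ whenever $y_n\to y$.
Suppose that $x_n\colon\R\to V$ solve $-\dot x_n=L_{p_n}x_n+c_n(x_n)$ and are
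uniformly bounded on each compact interval. Then a subsequence converges in $V$,
uniformly on compact intervals, to a solution of $-\dot x=L_px+c(x)$.
\end{lem}

\begin{proof}
On a compact interval, $x_n$ is bounded in $L^2_{k+4/5}$ by Lemma \ref{smooth},
and $\dot x_n$ is bounded in $L^2_{k-1}$ by the equation. By interpolation the
$x_n$ are equicontinuous in $L^2_k$. Apply the theorems of Rellich and
Arzel\`a--Ascoli, and pass to the limit in the integrated equation.
\end{proof}

Let $V^\mu_\lambda$ be the sum of the eigenspaces of $L$ with eigenvalues in
$(\lambda,\mu]$. A \emph{cutoff of level $n$} is a pair $\chi=(\chi_1,\chi_2)$ of
continuous, compactly supported functions $\R\to[0,1]$ which equal $1$ on
$[-n,n]$. These form a convex set. If $\lambda<0<\mu$ and $E=V^\mu_\lambda$
contains the images of the $\chi_i(L)$, we have the \emph{approximated flow}
\begin{equation}\label{approx}
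-\dot x=Lx+\chi_1(L)\,c\bigl(\chi_2(L)x\bigr)
\end{equation}
on $E$. We make it complete by a bump function supported far outside the bounded
sets under discussion. The operators $\chi_i(L)$ have norm at most $1$ on $V$ and
tend strongly to the identity as $n\to\infty$, uniformly over a family. So Lemma
\ref{converge} applies to \eqref{approx} when the levels tend to infinity.

\begin{defi}
Let $P=U\times Z$, where $U$ is a family and $Z$ is the convex hull of finitely
many forcing terms. A closed, bounded, $G$-invariant set $B\subset P\times V$ is
\emph{isolating} if every complete trajectory in $B$ lies in $\inti B$. A pair
$B\subset B'$ of isolating sets is \emph{attracting} if every complete trajectory
in $B'$ with $x(0)\in B$ satisfies $x(t)\in\inti B$ for all $t>0$. It is
\emph{repelling} if the same holds for all $t<0$.
\end{defi}

For a point of $P$ and an approximated flow, let $\inv(B)$ be the union of the
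orbits of that flow which stay in $B$ for all time.

\begin{cor}\label{persist}
The following hold at all points of $P$, for all cutoffs of sufficiently high
level.
\begin{enumerate}[(i)]
\item If an open set $O$ contains every complete trajectory in an isolating set
$B$, then $\inv(B)\subset O$. In particular, $\inv(B)$ is an isolated invariant
set.
\item If $B\subset B'$ is attracting (repelling), then $\inv(B)$ is an attractor
(a repeller) in $\inv(B')$.
\end{enumerate}
\end{cor}

\begin{proof}
If (i) failed for a sequence of levels tending to infinity, Lemma \ref{converge}
would give a complete trajectory in $B$ with $x(0)\notin O$. For (ii), consider
the attracting case and put $K=B\cap\inv(B')$. The same argument shows that the
approximated flow takes $K$ into $\inti B$ at all times $t\in[1,2]$. By
iteration it does so for all $t\ge1$. Hence the $\omega$-limit set of $K$ is
$\inv(B)$, and $K$ is a neighborhood of this set in $\inv(B')$. For the repelling
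case, reverse time.
\end{proof}

\section{Stable categories and the Conley index}\label{sec:prelim}

\subsection{The categories}
Let $\mathfrak C$ be the equivariant Spanier--Whitehead category of
\cite{Man,Man2}. For $G=S^1$ its objects are formal desuspensions
$\Sigma^{-m\R-n\C}X$, where $X$ has the pointed $G$-homotopy type of a finite
$G$-complex, $m$ is even and $n$ is rational. Morphisms are stable homotopy
classes, and exist only if the two values of $n$ differ by an integer. For
$Pin(2)$, the sign representation and $\mathbb H$ take the place of $\R$ and
$\C$. Suspension by a sum $E$ of these representations is an equivalence of
$\mathfrak C$, with inverse $\Sigma^{-E}$. The automorphism groups of $\C^n$ and
$\mathbb H^n$ are connected, so desuspension by a space of spinors depends,
canonically, only on its dimension.

Let $\mathfrak S$ and $\mathfrak S^*$ be the categories of direct and inverse
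sequences in $\mathfrak C$. The morphisms from $(X_i)$ to $(X'_j)$ are,
respectively,
\[
\varprojlim_i\varinjlim_j\operatorname{mor}(X_i,X'_j)\qquad\text{and}\qquad
\varprojlim_j\varinjlim_i\operatorname{mor}(X_i,X'_j).
\]
It follows from these formulas that a system indexed by a directed set with a
cofinal sequence defines an object, up to canonical isomorphism. Restriction
along a cofinal order-preserving map gives a canonically isomorphic object.

We will twice use the following \emph{subdivision principle}. Suppose that
objects are attached to the points of a convex set, with isomorphisms between
nearby objects. Suppose that every triangle is covered by convex open subsets on
which these isomorphisms are defined and transitive. Composing along a fine
subdivision of a segment gives an isomorphism between any two of the objects.
Subdividing a triangle shows that these isomorphisms are transitive.

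\subsection{The Conley index}
We need the following facts about smooth $G$-equivariant flows on finite
dimensional representations. See \cite{Conley} and \cite[\S\S4--6]{Sal}, and
\cite{Floer,Geba} for the equivariant theory.
\begin{enumerate}[(C1)]
\item A compact, $G$-invariant, isolated invariant set $K$ has an index $I_G(K)$.
It is a pointed $G$-space, determined up to canonical $G$-homotopy equivalence,
and it has the homotopy type of a finite $G$-complex.
\item Taking the product with a linear flow $-\dot x=Lx$, with $L$ self-adjoint
and invertible, suspends the index by the negative subspace of $L$.
\item Consider a continuous family of flows on the fibers of a vector bundle over
a compact convex set, and an isolated invariant set of the total flow. The indices
of its fibers are related by a transitive system of continuation equivalences.
These are compatible with (C2) and with restriction of the family.
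\item An attractor $K\subset K'$ gives a map $I_G(K)\to I_G(K')$, and a repeller
gives a map $I_G(K')\to I_G(K)$. These maps are transitive and commute with (C2)
and (C3).
\end{enumerate}

\subsection{The index of an isolating set}
Let $\bar V^0_\lambda$ be the orthogonal complement of $H$ in $V^0_\lambda$. Fix
a base point of $\cM$. Let $\spf(p)$ be the net number of eigenvalues of
$D_{A_0}$, with complex multiplicity, which pass from $(0,\infty)$ to
$(-\infty,0]$ along a path from the base point to $p$. It does not depend on the
path, since $\cM$ is convex. As long as $\lambda<0$ is not an eigenvalue, the
spinor part of $\bar V^0_\lambda$ has complex dimension $\spf(p)$ plus a locally
constant integer. The $1$-form parts make up a vector bundle, since the kernel of
$*d$ on coclosed forms is always $H$.

\begin{pro}\label{index}
For an isolating set $B\subset P\times V$, the objects
\begin{equation}\label{stable}
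\Sigma^{\spf(p)\C}\,\Sigma^{-\bar V^0_\lambda}\,I_G(\inv(B))\in\mathfrak C
\end{equation}
obtained from all $(p,\zeta)\in P$ and all approximated flows of high level are
canonically isomorphic. Denote their common value by $I(B)$.
\begin{enumerate}[(i)]
\item $I(B)$ is unchanged if we restrict to a smaller $P$, or replace $B$ by a
smaller isolating set which contains the same complete trajectories.
\item An attracting pair gives a morphism $I(B)\to I(B')$, and a repelling pair
gives a morphism $I(B')\to I(B)$. These are transitive and compatible with
\textup{(i)}.
\end{enumerate}
\end{pro}

\begin{proof}
First fix $(p,\zeta,\chi)$, and enlarge $(\lambda,\mu]$ to $(\lambda',\mu']$. The
new flow \eqref{approx} is the product of the old one with the linear flow on
$V^\lambda_{\lambda'}\oplus V^{\mu'}_\mu$. By (C2) the index is suspended by
$V^\lambda_{\lambda'}$, and this cancels in \eqref{stable}.

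Now let $(p,\zeta,\chi)$ move near a given point of a triangle. Choose large
$-\lambda$ and $\mu$ which are not eigenvalues there. The spaces $V^\mu_\lambda$
form a vector bundle, and (C3) applies by Corollary \ref{persist}(i). The factor
$\Sigma^{\spf(p)\C}$ compensates for the jumps of $\bar V^0_\lambda$, so nearby
objects \eqref{stable} are identified. The identification does not depend on
$\lambda$ and $\mu$, because (C2) and (C3) are compatible. The triples
$(p,\zeta,\chi)$ of a given level form a convex set, so the subdivision principle
proves the first assertion. Statements (i) and (ii) follow from Corollary
\ref{persist} and (C4).
\end{proof}

\section{Construction of the spectra}\label{sec:constr}

From now on, upper signs refer to type A and lower signs to type R. Fix a family
$U$ and a strip $N=Str(R)\subset U\times V$ such that
\begin{equation}\label{star}
\text{for every forcing term, the complete trajectories in $N$ lie in $\inti N$.}
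\tag{$*$}
\end{equation}
By Proposition \ref{apriori}, any $R>R_0(U)$ will do.

\subsection{The directed set of walls}

\begin{defi}\label{wall}
A \emph{wall} over $U$ is a continuous $G$-invariant function
$F\colon U\times V\to\R$, together with a forcing term $\zeta_F$ for all
$p\in U$, satisfying two conditions.
\begin{enumerate}[(W1)]
\item The set $J_F=N\cap\{F\le0\}$ is bounded.
\item If $F$ vanishes at time $t_0$ on a trajectory in $N$ forced by $\zeta_F$,
then $\pm F$ is positive just before $t_0$ and negative just after $t_0$.
\end{enumerate}
Let $\Gamma_F\subset K_F\subset H$ be the closures of $h(N\cap\{F=0\})$ and
$h(J_F)$. A forcing term is \emph{adapted} to $F$ if it agrees with $\zeta_F$
near $\Gamma_F$. We write $F\prec F'$ if $F'<0$ on the part of $N$ over some
neighborhood of $K_F$. A sequence of walls $F_m$ is \emph{exhausting} if, for
each compact $K\subset H$, we have $F_m<0$ on $N\cap h^{-1}(K)$ for all large
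$m$.
\end{defi}

If $F\prec F'$, then $J_F\subset J_{F'}$ and $K_F\cap\Gamma_{F'}=\emptyset$. The
relation $\prec$ is transitive. If an exhausting sequence exists, it is cofinal,
and the walls form a directed set.

\begin{pro}\label{system}
Each wall determines an object $I(F)$ of $\mathfrak C$, up to canonical
isomorphism. These objects form a direct system with respect to $\prec$ in type A,
and an inverse system in type R.
\end{pro}

\begin{proof}
Condition (W2) is local in time, so it holds for every forcing term adapted to
$F$. For such a forcing term, a complete trajectory in $N$ meets $\{F=0\}$ at
most once, and if it does, it crosses in the prescribed direction. Together with
\eqref{star}, this shows that $J_F$ is isolating. The adapted forcing terms form
a convex set. By Proposition \ref{index}(i), the index $I(F)=I(J_F)$ does not
depend on which of them we use.

For a chain $F_1\prec\dots\prec F_r$, the compact sets $\Gamma_{F_i}$ are
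pairwise disjoint. Choose $G$-invariant bump functions $\psi_i\colon H\to[0,1]$
with disjoint supports and with $\psi_i=1$ near $\Gamma_{F_i}$. Then
$\sum_i\psi_i\zeta_{F_i}$ is a forcing term adapted to every $F_i$. So the
forcing terms adapted to the whole chain form a nonempty convex set.

For a forcing term adapted to $F\prec F'$, the pair $J_F\subset J_{F'}$ is
attracting in type A and repelling in type R. Proposition \ref{index}(ii) gives a
morphism between $I(F)$ and $I(F')$, which is independent of the forcing term by
convexity. For $F\prec F'\prec F''$, a forcing term adapted to all three walls
shows that these morphisms compose correctly.
\end{proof}

When there is an exhausting sequence over $U$, we write $\II_+(U)\in\mathfrak S$
and $\II_-(U)\in\mathfrak S^*$ for the resulting objects.

\subsection{Existence of walls}

\begin{pro}\label{exist}
Every $p_0\in U$ has a neighborhood in $U$ which is a family and carries an
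exhausting sequence of walls.
\end{pro}

\begin{proof}
Choose coordinates $h_1,\dots,h_b$ on $H$ in which $\Lambda$ acts by the lattice
$\Z^b$. Let $w\colon\R\to\R$ be smooth and even, with $w(t)=|t|$ for $|t|\ge1$.
Put
\[
W=\epsilon\sum_{j=1}^bw(h_j),\qquad\zeta=\pm dW,\qquad\Phi=W(h)\pm\cL,
\]
where $\epsilon>0$ is so small that $\zeta$ is a forcing term over $U$. By
\eqref{lyap}, $\pm\Phi$ has negative derivative along trajectories, except at the
zeros of $L+c$. We call these zeros critical points. Since $W$ is proper and
bounded below, and $\cL$ is bounded on $N$, the sublevel sets of $\Phi$ in $N$
are bounded. It therefore suffices to find $\theta\in\R$ such that, for all $p$
near $p_0$, no critical point in $N$ has $\Phi\in\theta+\epsilon\Z$. The
functions
\[
F_m=\Phi-\theta-m\epsilon,\qquad m=1,2,\dots,
\]
with the forcing term $\zeta$, are then an exhausting sequence of walls.

Any point of $H$ can be moved into $Q=[-2,2]^b$ by a lattice translation which
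preserves $dW$ at that point and changes $W$ by a multiple of $\epsilon$. Indeed,
move each coordinate with $|h_j|>2$ into $1\le|h_j|\le2$, keeping its sign. The
corresponding element of $\Lambda$ takes a critical point over the given point to
a critical point over $Q$, and preserves $\Phi$ modulo $\epsilon\Z$. So we need
only consider the set $\mathcal K$ of critical points $(p,x)\in N$ with
$h(x)\in Q$. This set is compact, by Lemma \ref{converge} applied to constant
trajectories.

For the parameter $p_0$, the values of $\Phi$ on $\mathcal K$ form a null set. To
see this, note that $L+c$ is a smooth Fredholm map from $V$ to its $L^2_{k-1}$
completion. At a critical point, choose a finite dimensional subspace of the
target which is transverse to the derivative. Its preimage is locally a finite
dimensional smooth manifold containing all nearby critical points, and these are
critical points of the restriction of $\Phi$. Sard's theorem applies to this
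restriction, and finitely many such neighborhoods suffice.

The image of $\mathcal K$ under $(p,\Phi)$ is thus a compact subset of
$U\times\R/\epsilon\Z$ which misses some point $(p_0,\theta)$. It then misses
$(p,\theta)$ for all $p$ near $p_0$.
\end{proof}

In particular, $\II_\pm(p)=\II_\pm(\{p\})$ is defined for every $p\in\cM$.

\begin{defi}\label{swf}
For $p=(g,A_0^t)$, we set
\begin{align*}
\swf^A(Y,\fs,A_0,g;G)&=\Sigma^{-\spf(p)\C}\,\II_+(p),\\
\swf^R(Y,\fs,A_0,g;G)&=\Sigma^{-\spf(p)\C}\,\Sigma^{-H}\,\II_-(p).
\end{align*}
We abbreviate either one to $\swf(p)$.
\end{defi}

The term $\spf(p)$ cancels the one in \eqref{stable}. So these are the systems of
Conley indices $I_G(\inv(J_F))$, desuspended by $\bar V^0_\lambda$ and by
$V^0_\lambda$ respectively, and the base point of $\cM$ plays no role.

\begin{rmk}
If $b_1(Y)=0$, the constant function $F=-1$ is a cofinal wall with $J_F$ a ball.
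Both systems then reduce to the unnormalized spectrum of \cite{Man}.
\end{rmk}

\section{Invariance}\label{sec:inv}

\subsection{The auxiliary data}
The only choices made in defining $\II_\pm(U)$ are $R$ and $\eta$.

\begin{lem}\label{restrict}
Let $(U,R,\eta)$ and $(U',R',\eta')$ satisfy \eqref{star}, with $U'\subset U$,
$R'\le R$ and $\eta'\ge\eta$. Suppose that the first triple has an exhausting
sequence of walls. Suppose also that every complete trajectory in $Str(R)$ with
$p\in U'$ and $|\zeta|\le\eta$ lies in $Str(R')$. Then the two triples give
canonically isomorphic objects $\II_\pm$, and these isomorphisms are closed under
composition.
\end{lem}

\begin{proof}
A wall for the first triple restricts to a wall for the second. The sets $J_F$,
$K_F$ and $\Gamma_F$ can only shrink, so restriction preserves adapted forcing
terms, the relation $\prec$, and exhausting sequences. It is thus a cofinal
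order-preserving map. By Proposition \ref{index}, it preserves the objects $I(F)$
and the morphisms between them.
\end{proof}

The hypothesis on trajectories is automatic for $R'>R_0(U')$. Two choices
$(R_1,\eta_1)$ and $(R_2,\eta_2)$ with $R_i>R_0(\{p\})$ are compared through
$(\max R_i,\min\eta_i)$. This proves Theorem \ref{main1}(i).

\subsection{The metric and the base connection}

\begin{pro}\label{constant}
The objects $\II_\pm(p)$, $p\in\cM$, are related by a canonical transitive system
of isomorphisms.
\end{pro}

\begin{proof}
By Proposition \ref{exist}, every point of a triangle in $\cM$ has a neighborhood
$U$ in that triangle for which $\II_\pm(U)$ is defined. For $p,p'\in U$, Lemma
\ref{restrict} gives
\[
\II_\pm(p)\cong\II_\pm(U)\cong\II_\pm(p').
\]
These isomorphisms are transitive within $U$. They depend only on $p$ and $p'$,
because the same lemma lets us replace $U$ by the segment from $p$ to $p'$ and
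change $R$ and $\eta$. Now apply the subdivision principle.
\end{proof}

By Definition \ref{swf}, we obtain canonical isomorphisms
\begin{equation}\label{change}
\Sigma^{\spf(p)\C}\,\swf(p)\cong\Sigma^{\spf(p')\C}\,\swf(p').
\end{equation}
This proves Theorem \ref{main1}(ii).

\subsection{Periodicity and normalization}
Suppose that $c_1(\fs)$ is nontorsion. Choose $u\in\Lambda$ with
$([u]\cup c_1(\fs))[Y]=\ell$, and let $p'$ be obtained from $p$ by replacing
$A_0$ with $A_0-u^{-1}du$. The map $(a,\phi)\mapsto(a,u\phi)$ intertwines $L$,
$c$, $h$, the norms and the action of $\Lambda$ for $p$ and $p'$. Hence
$\swf(p)\cong\swf(p')$. Up to sign, $\spf(p')-\spf(p)$ is the complex index of
the Dirac operator on $S^1\times Y$ for the spin$^c$ structure glued by $u$. The
index theorem gives $|\spf(p')-\spf(p)|=\ell/2$; see \cite[Lemma 14.4.6]{KM}. So
\eqref{change} proves Theorem \ref{main1}(iii).

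Suppose that $c_1(\fs)$ is torsion. Choose a compact spin$^c$ $4$-manifold
$(X,\fs_X)$ bounding $(Y,\fs)$, and extend $g$ and $A_0$ so that they are
products near the boundary. Following \cite[\S6]{Man}, put
\[
n(p)=\operatorname{ind}_\C D_X^+-\tfrac18\bigl(c_1(\fs_X)^2-\sigma(X)\bigr).
\]
The index is that of $D^+_X$ together with the projection of the boundary value
onto the eigenspaces of $D_{A_0}$ with eigenvalues $\le0$. When $A_0^t$ has
harmonic curvature it is flat, and the Atiyah--Patodi--Singer theorem \cite{APS}
expresses $n(p)$ through the spectral invariants of $Y$. So $n(p)$ does not
depend on $X$.

Replace the threshold $0$ in the projection by a number $\lambda<0$ which is not
an eigenvalue. This raises the index by the complex dimension of the spinor part
of $V^0_\lambda$, and the new index is locally constant in $p$. Hence
$n(p)+\spf(p)$ is constant on $\cM$. By \eqref{change}, the objects
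\[
\SWF^A(Y,\fs;G)=\Sigma^{-n(p)\C}\,\swf^A(p),\qquad
\SWF^R(Y,\fs;G)=\Sigma^{-n(p)\C}\,\swf^R(p)
\]
do not depend on $p$, up to canonical isomorphism. For $G=S^1$ this is Theorem
\ref{main1}(iv), and for $G=Pin(2)$ it is Theorem \ref{main2}. \qed

\subsection{Comparison with the original definition}\label{sec:compare}
Fix $p$. The definition in \cite[\S\S2, 5]{KLS} uses the following data.
\begin{itemize}
\item A function $f$, invariant under $G$ and the gauge group, such that $\cL+f$
has finitely many critical points modulo gauge. It is taken from a class of
functions whose gradients are tame \cite[Definition 10.5.1]{KM} and define smooth
maps $L^2_k\to L^2_k$ which are bounded on bounded sets.
\item A radius $\tilde R$ such that the bounded complete trajectories of $\cL+f$
lie in $\inti Str(\tilde R)$.
\item Coordinates $h_j$ on $H$, a proper even function $\bar g\ge0$ and a number
$\theta$. They are chosen so that $\|\grad\bar g(h_j)\|<\|\grad(\cL+f)\|$ at the
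noncritical points of $Str(\tilde R)$, and so that none of the functions
$\bar g(h_j)\pm(\cL+f)-\theta-m$, for $m\ge1$, vanishes at a critical point.
\end{itemize}
Put
\[
\tilde F_m=\max_j\bar g(h_j)\pm(\cL+f)-\theta-m,
\]
or $\tilde F_m=-1$ if $b_1=0$. The spectra of \cite{KLS} are the sequences of
Conley indices of the sets $Str(\tilde R)\cap\{\tilde F_m\le0\}$, desuspended as
in Definition \ref{swf} and joined by attractor or repeller maps. The
approximated flows used there are of the form \eqref{approx}. They are identified
by (C2) and (C3) through flows of that form, as in Proposition \ref{index}.

We join $\cL$ to $\cL+f$ by the functionals $\cL+sf$, $s\in[0,1]$. This adds the
Coulomb projection of $s\grad f$ to $c$. The resulting map is still smooth and
bounded on bounded sets, and the symmetry under $\Lambda$ and identity
\eqref{lyap} persist. Thus Sections \ref{sec:approx}--\ref{sec:constr}, Lemma
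\ref{restrict} and the proof of Proposition \ref{constant} apply with $s$ in
place of $p$, as soon as we know \eqref{star}.

We use the compactness theorem of Kronheimer and Mrowka
\cite[Theorem 10.7.1 and Proposition 11.6.4]{KM}; see \cite[\S29.1]{KM} for the
nonexact term which balances $\cL$. In our notation it gives the following. For
each $C$ there is a strip which contains $x(0)$ whenever $s\in[0,1]$ and
$x\colon[-1,1]\to V$ is an unforced trajectory of $\cL+sf$ along which this
functional drops by at most $C$.

\begin{lem}\label{perturbed}
For every sufficiently large $R$ there is $\eta>0$ such that \eqref{star} holds
for $s\in[0,1]$. We can also arrange that, for $s=1$, the complete trajectories
in $Str(R)$ lie in $\inti Str(\tilde R)$.
\end{lem}

\begin{proof}
First consider an unforced complete trajectory contained in some strip; here we
use the standard energy argument, as in \cite{Kh,KLS}. The functional is bounded
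and monotone along it, so it drops by at most $1$ on $[t-1,t+1]$ when $|t|$ is
large. Compactness with $C=1$ bounds the functional at such times by a uniform
constant $M$. The total drop is then at most $2M$, and compactness with $C=2M$
puts the trajectory in a uniform strip $Str(R_1)$.

For $s=1$ we can say more. By Lemma \ref{converge} and \eqref{lyap}, as
$t\to\pm\infty$ the point $h(x(t))$ approaches the image under $h$ of the
critical set. This image is finite modulo the lattice, so $h(x(t))$ converges at
both ends. The trajectory is therefore bounded, and lies in
$\inti Str(\tilde R)$.

Take $R>\max(R_1,\tilde R)$. If no $\eta$ worked, there would be $s_n\to s$,
forcing terms $\zeta_n\to0$ uniformly, and complete trajectories $x_n$ in
$Str(R)$ with $x_n(0)$ violating one of the two conclusions. Translate by
$\Lambda$ so that $\|x_n(0)\|_k\le R$. On a strip $\dot h$ is uniformly bounded,
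so the $x_n$ are uniformly bounded on compact intervals. Lemma \ref{converge}
gives an unforced complete trajectory in $Str(R)$ which violates the same
conclusion. This contradicts the preceding two paragraphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $R>R_0(\{p\})$ and $\eta$ as in Lemma \ref{perturbed}. By the choice of
$\bar g$ and the Cauchy--Schwarz inequality, each function
$\cL+f\pm\bar g(h_j)$ has negative derivative along unforced trajectories in
$Str(\tilde R)$, away from critical points. So the functions $\tilde F_m$, with
the forcing term $0$, are an exhausting sequence of walls for $s=1$ and the
radius $\tilde R$. The zero forcing term is adapted to all of them. Hence the
system of \cite{KLS} and the system of all walls have a common cofinal
subsequence.

Writing $\II_\pm(s;R,\eta)$ to display the parameters, we now have
\[
\II_\pm(1;\tilde R,\eta)\cong\II_\pm(1;R,\eta)\cong\II_\pm(0;R,\eta)=\II_\pm(p).
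\]
The first isomorphism is that of Lemma \ref{restrict}, and the second is that of
Proposition \ref{constant} along $[0,1]$. By Lemma \ref{restrict}, the composite
is unchanged when $R$ is increased or $\eta$ is decreased, so it is canonical.
Desuspending as in Definition \ref{swf} gives the theorem. In the torsion case
the normalization in \cite{KLS} uses the same number $n(p)$, so the normalized
invariants agree as well.
\end{proof}

\end{document}
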